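\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PCF}{\mathrm{PCF}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hit}{hit}

\title{Complete separability beyond $\aleph_\omega$}
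\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a completely separable maximal almost disjoint family from a weakening of Shelah's $\PCF$ hypothesis $P(\s,\ad)$. The weakening is provable in $\ZFC$ for many values of $\s$ above $\aleph_\omega$. It follows that such a family exists whenever $\s \leq \aleph_{\omega_1}$ is not the successor of a singular cardinal, and whenever $\cf([\mu]^\omega) < \s$ for all $\mu < \s$. This partially answers the question left open by Mildenberger, Raghavan and Stepr\={a}ns~\cite{MRS}.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This note concerns the case $\ad < \s$ of a problem of Erd\H{o}s and Shelah. A family $\A \subset [\omega]^\omega$ is \emph{almost disjoint}, or \emph{a.d.}, if any two of its members have finite intersection. It is a \emph{MAD family} if it is infinite and maximal with this property. We write $\I(\A)$ for the ideal generated by $\A$ and the finite sets, and $\I^+(\A)$ for the collection of sets outside this ideal. The family $\A$ is \emph{completely separable} if every set in $\I^+(\A)$ contains a member of $\A$.

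\begin{Question}[Erd\H{o}s and Shelah~\cite{ES}, 1972]\label{Q:main}
Is there a completely separable MAD family?
\end{Question}

Balcar, Do\v{c}k\'{a}lkov\'{a} and Simon obtained one from each of $\bb = \dd$, $\s = \omega_1$ and $\dd \leq \ad$; see \cite{BDS} and \cite{BS}. Shelah~\cite{Sh935} obtained one from $\s < \ad$, and handled the other two cases under $\PCF$ type hypotheses. Mildenberger, Raghavan and Stepr\={a}ns~\cite{MRS} removed the hypothesis from the case $\s = \ad$. For $\ad < \s$, Shelah's theorem assumes the principle $P(\s,\ad)$, which we recall in the form given in \cite{MRS}.

\begin{Def}\label{def:P}
For cardinals $\kappa > \lambda > \omega$, $P(\kappa,\lambda)$ asserts that there are sets $u_\alpha \in [\alpha]^\omega$, for $\omega \leq \alpha < \kappa$, such that every bounded $X \subset \kappa$ of order type $\lambda$ has infinite intersection with $u_\alpha$ for some $\alpha < \sup(X)$.
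\end{Def}

The resulting state of the problem is that the answer is positive if $\s \leq \ad$, if $\s < \aleph_\omega$, or if there is no inner model with a measurable cardinal; see also \cite[Question 22]{HvM}. Whether $P(\s,\ad)$ can be dispensed with was asked in \cite{Sh935} and left open in \cite{MRS}. This principle restricts to every cardinal between $\ad$ and $\s$, so a single failure anywhere below $\s$ stops the construction. As far as we know, when $\ad = \aleph_1$ no value of $\s$ above $\aleph_\omega$ was known to suffice in $\ZFC$.

We show that such failures matter only if they reach up to $\s$ itself. The following cardinals are used to state the result.

\begin{Def}\label{def:hit}
For infinite cardinals $\mu$ and $\theta$, $\hit(\mu,\theta)$ is the least size of a family $\V \subset [\mu]^\omega$ such that every $X \in [\mu]^\theta$ has infinite intersection with some member of $\V$. We write $\cf([\mu]^\omega)$ for the cofinality of $[\mu]^\omega$ under inclusion. Thus $\hit(\mu,\omega) \leq \cf([\mu]^\omega)$.
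\end{Def}

\begin{Theorem}\label{thm:intro}
There is a completely separable MAD family in each of the following cases.
\begin{enumerate}
\item $\s \leq \aleph_{\omega_1}$ and $\s$ is not the successor of a singular cardinal.
\item $\cf([\mu]^\omega) < \s$ for every infinite cardinal $\mu < \s$.
\item $\hit(\mu,\aleph_1) \leq \mu$ for every uncountable cardinal $\mu < \s$, and one of the following holds: $\ad > \aleph_1$; $\s$ is singular; $\s$ is the successor of a regular cardinal; $\s = \mu^+$ and the approachability property holds at $\mu$.
\end{enumerate}
\end{Theorem}

For instance, $\s = \aleph_{\omega+2}$ suffices, whatever the $\PCF$ structure of $\aleph_\omega$ may be. The three cases are derived from one principle $Q(\s,\ad)$, which is introduced in Section~\ref{sec:Q}. It follows from $P(\s,\ad)$ and is vacuous when $\s \leq \ad$. So the construction in Section~\ref{sec:main} also covers the theorems of \cite{Sh935} and \cite{MRS} quoted above.

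As in \cite{Sh935}, \cite{RS} and \cite{MRS}, we attach each member of the family to a node of $2^{<\s}$ and look for a fresh node along a Cantor scheme. The idea of splitting a set by combining a guessed countable set of levels with an unbounded family is Shelah's, and it goes back to \cite{BDS}. What is new is that members are attached only at a closed unbounded set of levels. We show that the members which branch off after the last such level below a branch of the Cantor scheme are harmless, with countably many exceptions. Guessing is then needed only on a closed unbounded set, where a $\ZFC$ theorem on approachability can supply it.

We do not settle Question~\ref{Q:main}. The first case that remains open is $\ad = \aleph_1$ and $\s = \aleph_{\omega+1}$, with approachability failing at $\aleph_\omega$.

\section{The principle $Q(\kappa,\lambda)$}\label{sec:Q}
Throughout this section $\kappa$ and $\lambda$ are uncountable cardinals and $\cf(\kappa) > \omega$. We say that a family $\V$ \emph{hits} a set $X$ if $|u \cap X| = \omega$ for some $u \in \V$.

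\begin{Def}\label{def:Q}
$Q(\kappa,\lambda)$ asserts that there are a $\subset$-increasing sequence $\langle \U_\xi : \xi < \kappa \rangle$ and a closed unbounded set $E \subset \kappa$ such that
\begin{enumerate}
\item $\U_\xi \subset [\xi]^\omega$ and $|\U_\xi| < \kappa$ for each $\xi < \kappa$;
\item if $\delta \in E$ and $X \in [\delta]^\lambda$, then $\U_\xi$ hits $X$ for some $\xi < \delta$.
\end{enumerate}
\end{Def}

If $\kappa \leq \lambda$, this holds with every $\U_\xi$ empty. If $P(\kappa,\lambda)$ holds, it is witnessed by $\U_\xi = \{u_\alpha : \omega \leq \alpha \leq \xi\}$. Note also that $Q(\kappa,\aleph_1)$ implies $Q(\kappa,\lambda)$. We now give three further sufficient conditions.

\begin{Lemma}\label{lem:small}
Suppose $\omega \leq \theta < \lambda$ and $\hit(\mu,\theta) < \kappa$ for every infinite cardinal $\mu < \kappa$. Then $Q(\kappa,\lambda)$ holds.
\end{Lemma}
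\begin{proof}
Let $\langle \mu_i : i < \cf(\kappa) \rangle$ be an increasing continuous sequence of ordinals cofinal in $\kappa$. Choose $\V_i \subset [\mu_i]^\omega$ of size less than $\kappa$ which hits every member of $[\mu_i]^\theta$. Put $\U_\xi = \bigcup\{\V_i : \mu_i \leq \xi\}$. This is a union of fewer than $\cf(\kappa)$ families, so $|\U_\xi| < \kappa$. If $i$ is a limit ordinal and $X \in [\mu_i]^\lambda$, then the first $\theta$ elements of $X$ lie below $\mu_j$ for some $j < i$. Hence $\U_{\mu_j}$ hits $X$.
\end{proof}

\begin{Lemma}\label{lem:singular}
Suppose $\kappa$ is singular and $\hit(\mu,\aleph_1) \leq \mu$ for every uncountable cardinal $\mu < \kappa$. Then $Q(\kappa,\aleph_1)$ holds.
\end{Lemma}
\begin{proof}
Let $\langle \mu_i : i < \cf(\kappa) \rangle$ be an increasing continuous sequence of uncountable cardinals cofinal in $\kappa$. Let $\{v^i_\beta : \beta < \mu_i\} \subset [\mu_i]^\omega$ hit every uncountable subset of $\mu_i$. Let $\U_\xi$ consist of all infinite sets of the form $v^i_\beta \cap \eta$, where $i < \cf(\kappa)$, $\beta < \mu_i$ and $\beta, \eta \leq \xi$. Then $|\U_\xi| \leq \cf(\kappa) + |\xi| < \kappa$.

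Let $i$ be a limit ordinal and $X \in [\mu_i]^{\aleph_1}$. If $X \cap \mu_j$ is uncountable for some $j < i$, then $\U_{\mu_j}$ hits $X$. Otherwise $\cf(\mu_i) = \omega_1$. Choose $\beta < \mu_i$ such that $v^i_\beta \cap X$ is infinite. Being countable, $v^i_\beta$ is bounded in $\mu_i$, so it belongs to $\U_\xi$ for some $\xi < \mu_i$.
\end{proof}

For an uncountable cardinal $\mu$, let $\AP(\mu,\omega_1)$ be the following statement. There are a sequence $\langle c_\eta : \eta < \mu^+ \rangle$ and a closed unbounded $E \subset \mu^+$ such that each $\delta \in E$ of cofinality $\omega_1$ has a cofinal subset of order type $\omega_1$ all of whose proper initial segments belong to $\{c_\eta : \eta < \delta\}$. This is the approachability property at $\mu$, restricted to cofinality $\omega_1$. Shelah~\cite{Sh351} proved in $\ZFC$ that it holds for every regular $\mu > \aleph_1$; see also \cite{Eis}.

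\begin{Lemma}\label{lem:successor}
If $\hit(\mu,\aleph_1) \leq \mu$ and $\AP(\mu,\omega_1)$ holds, then $Q(\mu^+,\aleph_1)$ holds.
\end{Lemma}
\begin{proof}
Let $\langle c_\eta : \eta < \mu^+ \rangle$ and $E$ witness $\AP(\mu,\omega_1)$, with $E$ consisting of limit ordinals. For each $\gamma < \mu^+$ fix a family $\W_\gamma \subset [\gamma]^\omega$ of size at most $\mu$ which hits every uncountable subset of $\gamma$. Fix also a surjection $p_\gamma : \mu \to \gamma + 1$. Let $\V \subset [\omega_1 \times \mu]^\omega$ have size at most $\mu$ and hit every uncountable subset of $\omega_1 \times \mu$. Given $v \in \V$ and a countable $c \subset \mu^+$ whose $i$-th element is $c(i)$, put
\[
u(c,v) = \{p_{c(i)}(\beta) : (i,\beta) \in v \text{ and } i < \otp(c)\}.
\]
Let $\U_\xi$ consist of the members of $\bigcup_{\gamma \leq \xi} \W_\gamma$ together with all infinite sets $u(c_\eta,v)$, where $v \in \V$, $\eta < \xi$, and $c_\eta$ is a countable subset of $\xi$. These families are increasing and satisfy (1) of Definition~\ref{def:Q}.

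Let $\delta \in E$ and $X \in [\delta]^{\aleph_1}$. If $X \cap \gamma$ is uncountable for some $\gamma < \delta$, then $\U_\gamma$ hits $X$. Otherwise $\cf(\delta) = \omega_1$. Let $C$ be a cofinal subset of $\delta$ as in $\AP(\mu,\omega_1)$. For each $x \in X$ choose one pair $(i,\beta)$ with $x = p_{C(i)}(\beta)$. These pairs form an uncountable set, so infinitely many of them lie in a single $v \in \V$. Choose $i^* < \omega_1$ with $v \subset i^* \times \mu$. The first $i^*$ elements of $C$ form a set $c_\eta$ with $\eta < \delta$. Now $u(c_\eta,v) \cap X$ is infinite, and $u(c_\eta,v) \in \U_\xi$ for some $\xi < \delta$.
\end{proof}

\begin{Lemma}\label{lem:below}
$\hit(\mu,\aleph_1) \leq \mu$ for every uncountable cardinal $\mu < \aleph_{\omega_1}$.
\end{Lemma}
\begin{proof}
We use induction on $\mu$. For $\mu = \aleph_1$, take the infinite countable ordinals. If $\aleph_1 < \mu < \aleph_{\omega_1}$, then $\cf(\mu) \neq \omega_1$. So every $X \in [\mu]^{\aleph_1}$ has uncountable intersection with some $\gamma < \mu$. The union of the families which the induction hypothesis provides for the uncountable ordinals $\gamma < \mu$ is as required.
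\end{proof}

\section{Constructing a completely separable MAD family from $Q(\s,\ad)$}\label{sec:main}
Put $\kappa = \s$ and recall that $\cf(\kappa) > \omega$. Fix $\langle \U_\xi : \xi < \kappa \rangle$ and $E$ witnessing $Q(\kappa,\ad)$, with all $\U_\xi$ empty if $\kappa \leq \ad$. For $x \subset \omega$ write $x^0 = x$ and $x^1 = \omega \setminus x$. We need two known facts. The first is Lemma 7 of \cite{MRS}, which rests on their theorem that $\s = \s_{\omega,\omega}$ and on \cite{RS}. The second is due to Mathias~\cite{Ma}.

\begin{Lemma}\label{lem:known}
\begin{enumerate}
\item There is a sequence $\langle y_\alpha : \alpha < \kappa \rangle$ of subsets of $\omega$ such that for every a.d.\ family $\A$ and every $b \in \I^+(\A)$ there is $\alpha < \kappa$ with $b \cap y_\alpha^0 \in \I^+(\A)$ and $b \cap y_\alpha^1 \in \I^+(\A)$.
\item If $\A$ is a.d.\ and $b_0 \supset b_1 \supset \dotsb$ are in $\I^+(\A)$, then there is $e \subset b_0$ in $\I^+(\A)$ with $e \subset^* b_n$ for all $n$.
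\end{enumerate}
\end{Lemma}

Fix $\langle y_\alpha : \alpha < \kappa \rangle$ as in (1). Fix also a $\leq^*$-increasing unbounded sequence $\langle f_\gamma : \gamma < \bb \rangle$ of increasing functions in $\omega^\omega$. Such a sequence remains unbounded when restricted to any infinite subset of $\omega$.

We next divide $\kappa$ into intervals and give a task to each level. Choose an increasing continuous sequence $\langle \kappa_i : i < \cf(\kappa) \rangle$, cofinal in $\kappa$, with $\kappa_0 = 0$ and $\kappa_i \in E$ for $i > 0$. Choose it so that the open interval $(\kappa_i,\kappa_{i+1})$ can be mapped onto
\[
\{\alpha : \alpha \leq \kappa_i\} \sqcup (\U_{\kappa_i} \times \bb).
\]
This set has size less than $\kappa$, because either $\U_{\kappa_i}$ is empty or $\bb \leq \ad < \kappa$. Fix such maps, and call the image of $\xi$ the \emph{task} of $\xi$. When $i$ is a successor ordinal, give $\kappa_i$ the task $0$. The remaining levels are the $\kappa_i$ with $i$ zero or a limit. They are called \emph{stopping levels}, and they form a closed unbounded subset of $\kappa$. Each $\alpha < \kappa$ is the task of cofinally many levels. Finally, fix an injective enumeration $\langle u(n) : n \in \omega \rangle$ of each $u \in \bigcup_{\xi < \kappa} \U_\xi$.

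\begin{Def}\label{def:system}
A \emph{system} is a family $\langle a_\sigma : \sigma \in S \rangle$ of infinite subsets of $\omega$, where $S \subset 2^{<\kappa}$ and $\dom(\sigma)$ is a stopping level for each $\sigma \in S$. Given a system, we define $x_\eta \subset \omega$ for $\eta \in 2^{<\kappa}$ by recursion on $\dom(\eta)$. For $\zeta < \dom(\eta)$ we use the abbreviation
\[
c(\eta,\zeta) = x_{\eta \restrict \zeta}^{1 - \eta(\zeta)}
\]
for the side which $\eta$ does not take at level $\zeta$.
\begin{enumerate}
\item If $\dom(\eta)$ is a stopping level, then $x_\eta = a_\eta$ if $\eta \in S$, and $x_\eta = 0$ otherwise.
\item If $\dom(\eta)$ has task $\alpha$, then $x_\eta = y_\alpha$.
\item If $\dom(\eta)$ has task $(u,\gamma)$, then $x_\eta = \bigcup_{n \in \omega} (d_n \cap f_\gamma(n))$, where
\[
d_n = c(\eta,u(n)) \setminus \bigcup_{m < n} c(\eta,u(m)).
\]
\end{enumerate}
A set $e$ \emph{follows} $\eta$ if $e \cap c(\eta,\zeta)$ is finite for all $\zeta < \dom(\eta)$. The system is \emph{good} if $a_\sigma$ follows $\sigma$ for every $\sigma \in S$ and $a_\sigma \cap a_\rho$ is finite whenever $\sigma \neq \rho$.
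\end{Def}

Until Theorem~\ref{thm:main} we work with a fixed good system, and $\I$ denotes $\I(\{a_\sigma : \sigma \in S\})$. Say that $e$ \emph{follows $\eta$ modulo $\I$} if $e \cap c(\eta,\zeta) \in \I$ for all $\zeta < \dom(\eta)$. Say that $\sigma \in S$ \emph{meets} $e$ if $a_\sigma \cap e$ is infinite. A set in $\I$ is met by only finitely many $\sigma$, and it is almost contained in the union of the corresponding $a_\sigma$.

For $\sigma \in S$ put $\sigma^+ = \sigma^\frown \langle 0 \rangle$. Since $x_\sigma = a_\sigma$, the set $a_\sigma$ follows $\sigma^+$. Say that $\sigma$ \emph{leaves $\tau$ at $\xi$} if $\xi$ is the least ordinal at which $\sigma^+$ and $\tau$ are both defined and differ. In that case $a_\sigma \subset^* c(\tau,\xi)$.

The first lemma lets us carry a set up to the next stopping level. Although the sets $x_\eta$ depend on the node, only $\omega$ rounds are needed.

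\begin{Lemma}\label{lem:extend}
Suppose $e \in [\omega]^\omega$ follows $\eta$, and let $\delta'$ be the least stopping level above $\dom(\eta)$. Then there are $\sigma \in 2^{\delta'}$ extending $\eta$ and $a \in [e]^\omega$ such that $a$ follows $\sigma$.
\end{Lemma}
\begin{proof}
Let $\kappa_j \leq \dom(\eta) < \kappa_{j+1}$, so that $\delta' = \kappa_{j+\omega}$. If $\kappa_j \leq \dom(\rho) < \kappa_{j+1}$, then $x_\rho$ is determined by $\dom(\rho)$ and $\rho \restrict \kappa_j$, because every $u \in \U_{\kappa_j}$ is a subset of $\kappa_j$. So fewer than $\s$ sets occur as $x_\rho$ with $\rho \supset \eta$ and $\dom(\rho) < \kappa_{j+1}$. Choose $e_1 \in [e]^\omega$ which is split by none of them. Then $e_1$ follows some $\eta_1 \in 2^{\kappa_{j+1}}$ extending $\eta$. Repeating this, we get $e \supset e_1 \supset e_2 \supset \dotsb$ and $\eta \subset \eta_1 \subset \eta_2 \subset \dotsb$ such that $\eta_n \in 2^{\kappa_{j+n}}$ and $e_n$ is infinite and follows $\eta_n$. Let $\sigma = \bigcup_n \eta_n$, and let $a \in [e]^\omega$ be almost contained in every $e_n$.
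\end{proof}

The next lemma says that between two stopping levels each $x_\eta$ depends on only countably many values of $\eta$. Define $T_\xi \subset \xi$ by recursion on $\xi < \kappa$. If $\xi$ has task $(u,\gamma)$, put $T_\xi = u \cup \bigcup_{\zeta \in u} T_\zeta$. In all other cases put $T_\xi = 0$. Each $T_\xi$ is countable, and $\zeta \in T_\xi$ implies $T_\zeta \subset T_\xi$.

\begin{Lemma}\label{lem:share}
Let $\delta < \delta'$ be consecutive stopping levels and let $\xi < \delta'$. If $\eta, \rho \in 2^\xi$ agree on $(\delta \cap \xi) \cup T_\xi$, then $x_\eta = x_\rho$.
\end{Lemma}
\begin{proof}
We use induction on $\xi$. If $\xi \leq \delta$, then $\eta = \rho$. Otherwise $\xi$ is not a stopping level. If its task is an ordinal $\alpha$, then both sets equal $y_\alpha$. Suppose its task is $(u,\gamma)$. For $\zeta \in u$ we have $\{\zeta\} \cup T_\zeta \subset T_\xi$. So $\eta(\zeta) = \rho(\zeta)$, and $x_{\eta \restrict \zeta} = x_{\rho \restrict \zeta}$ by the induction hypothesis. Hence $c(\eta,\zeta) = c(\rho,\zeta)$ for all $\zeta \in u$, and $x_\eta = x_\rho$.
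\end{proof}

The principle $Q(\kappa,\ad)$ is used only in the following lemma.

\begin{Lemma}\label{lem:few}
Suppose $e \in \I^+$ follows $\tau$ modulo $\I$, and let $\delta \leq \dom(\tau)$ be a stopping level. Then fewer than $\ad$ nodes $\sigma \in S$ meet $e$ and leave $\tau$ at a level below $\delta$.
\end{Lemma}
\begin{proof}
Let $X$ be the set of $\xi < \delta$ such that some $\sigma \in S$ meets $e$ and leaves $\tau$ at $\xi$. Any such $\sigma$ meets the set $e \cap c(\tau,\xi) \in \I$, so each $\xi$ accounts for only finitely many $\sigma$. It therefore suffices to show that $|X| < \ad$.

Suppose not. Then $\delta > 0$, so $\delta = \kappa_i \in E$ for a limit ordinal $i$. By Definition~\ref{def:Q} there are $j < i$ and $u \in \U_{\kappa_j}$ such that $u \cap X$ is infinite. Put
\[
d_n = c(\tau,u(n)) \setminus \bigcup_{m < n} c(\tau,u(m)) \quad \text{and} \quad z_\gamma = \bigcup_{n \in \omega} (d_n \cap f_\gamma(n)).
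\]
For each $\gamma < \bb$ there is a level $\xi < \kappa_{j+1} < \delta$ with task $(u,\gamma)$, and $x_{\tau \restrict \xi} = z_\gamma$. Since $e$ follows $\tau$ modulo $\I$, one of $e \cap z_\gamma$ and $e \setminus z_\gamma$ belongs to $\I$.

For finite $F \subset S$ put $a_F = \bigcup_{\sigma \in F} a_\sigma$ and
\[
N_F = \{n \in \omega : |(e \cap d_n) \setminus a_F| = \omega\}.
\]
We claim that $N_F$ is infinite. As $u \cap X$ is infinite, infinitely many $\sigma \in S \setminus F$ meet $e$ and leave $\tau$ at a level in $u$. Each of them meets $e \cap d_m$ for some $m$, and such an $m$ belongs to $N_F$. But $e \cap d_m \in \I$, so each $m$ serves only finitely many $\sigma$. This proves the claim.

The sets $d_n$ are pairwise disjoint, so $e \cap d_n \subset^* e \setminus z_\gamma$ for all $n$. By the claim, $e \setminus z_\gamma \notin \I$. Therefore $e \cap z_\gamma \in \I$ for every $\gamma < \bb$. Let $F_\gamma$ be the finite set of $\sigma \in S$ which meet $e \cap z_\gamma$. The sets $z_\gamma$ are $\subset^*$-increasing, so the $F_\gamma$ are increasing. Since $\cf(\bb) > \omega$, they are eventually equal to a single finite set $F$. Thus $e \cap z_\gamma \subset^* a_F$ for all $\gamma < \bb$.

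For $n \in N_F$ let $g(n) = \min((e \cap d_n) \setminus a_F)$. There is $\gamma < \bb$ such that $g(n) < f_\gamma(n)$ for infinitely many $n \in N_F$. For these $n$, the numbers $g(n)$ are distinct elements of $(e \cap z_\gamma) \setminus a_F$. This is a contradiction.
\end{proof}

\begin{Lemma}[Main Lemma]\label{lem:main}
Suppose $|S| < \cc$ and $b \in \I^+$. Then there are $a \in [b]^\omega$ and $\sigma \in 2^{<\kappa}$ such that
\begin{enumerate}
\item $\dom(\sigma)$ is a stopping level and $a$ follows $\sigma$;
\item for every $\rho \in S$, $|a \cap a_\rho| < \omega$ and $\sigma \not\subset \rho$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose first that $e \in \I^+$ follows $\eta$ modulo $\I$. We claim that $e$ follows some $\tau \supset \eta$ modulo $\I$ for which both $e \cap x_\tau^0$ and $e \cap x_\tau^1$ are in $\I^+$. If not, then by always taking the unique side on which $e$ is positive we extend $\eta$ to a sequence of length $\kappa$. Every $y_\alpha$ occurs along this sequence, which contradicts Lemma~\ref{lem:known}(1).

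Using this repeatedly, choose $b_s \in \I^+$ and $\tau_s \in 2^{<\kappa}$ for $s \in 2^{<\omega}$ so that $b_0 = b$ and, for all $s \in 2^{<\omega}$ and $k \in 2$,
\begin{enumerate}
\item[(3)] $b_s$ follows $\tau_s$ modulo $\I$;
\item[(4)] $b_{s^\frown \langle k \rangle} = b_s \cap x_{\tau_s}^k$ and $\tau_{s^\frown \langle k \rangle} \supset {\tau_s}^\frown \langle k \rangle$.
\end{enumerate}
Put $\alpha_s = \dom(\tau_s)$. Say that $\rho \in S$ \emph{codes} $f \in 2^\omega$ if for all $n$ we have $\alpha_{f \restrict n} < \dom(\rho)$ and $\rho(\alpha_{f \restrict n}) = f(n)$. A node codes at most one $f$, as one sees by looking at the first place where two such functions differ. Since $|S| < \cc$, we can fix $f \in 2^\omega$ which is coded by no member of $S$.

Let $\tau = \bigcup_n \tau_{f \restrict n}$. As $\cf(\kappa) > \omega$, we have $\dom(\tau) < \kappa$. By (4), $\tau(\alpha_{f \restrict n}) = f(n)$ for all $n$. In particular, no member of $S$ extends $\tau$. By Lemma~\ref{lem:known}(2), choose $e \subset b$ in $\I^+$ with $e \subset^* b_{f \restrict n}$ for all $n$. By (3), $e$ follows $\tau$ modulo $\I$. Let $\delta$ be the largest stopping level with $\delta \leq \dom(\tau)$, and let $\delta'$ be the next one.

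We show that fewer than $\ad$ members of $S$ meet $e$. Note that $\rho^+ \not\subset \tau$ for every $\rho \in S$, for otherwise $e \setminus a_\rho = e \cap c(\tau,\dom(\rho)) \in \I$. So each $\rho \in S$ either leaves $\tau$ at a level below $\delta$ or extends $\tau \restrict \delta$. By Lemma~\ref{lem:few}, fewer than $\ad$ nodes of the first kind meet $e$. A node of the second kind either equals $\tau \restrict \delta$ or has length at least $\delta'$. It is therefore enough to prove that
\[
R = \{\rho \in S : \rho \text{ meets } e,\ \tau \restrict \delta \subset \rho, \text{ and } \dom(\rho) \geq \delta'\}
\]
is countable.

Let $T = \bigcup_n (\{\alpha_{f \restrict n}\} \cup T_{\alpha_{f \restrict n}})$. This is a countable subset of $\dom(\tau)$, and $T_\zeta \subset T \cap \zeta$ for all $\zeta \in T$. Let $\rho \in R$. Then $\dom(\rho) > \dom(\tau)$ and $\rho$ does not code $f$, so $\rho$ and $\tau$ differ somewhere on $T$. Let $\zeta$ be the least element of $T$ at which they differ. They agree on $\delta \cup T_\zeta$, so $x_{\rho \restrict \zeta} = x_{\tau \restrict \zeta}$ by Lemma~\ref{lem:share}. Since $a_\rho$ follows $\rho$ and $\rho(\zeta) = 1 - \tau(\zeta)$, we get $a_\rho \subset^* c(\tau,\zeta)$. Thus $\rho$ meets $e \cap c(\tau,\zeta)$, which belongs to $\I$. Each $\zeta \in T$ therefore accounts for only finitely many $\rho$, and $R$ is countable.

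So $e \in \I^+$ is met by fewer than $\ad$ members of $S$. It follows that there is $e' \in [e]^\omega$ which is almost disjoint from every $a_\rho$. Then $e'$ is almost disjoint from every set in $\I$, and hence $e'$ follows $\tau$. By Lemma~\ref{lem:extend} there are $\sigma \in 2^{\delta'}$ extending $\tau$ and $a \in [e']^\omega$ such that $a$ follows $\sigma$. No member of $S$ extends $\sigma$, because none extends $\tau$. So (1) and (2) hold.
\end{proof}

Call $\D \subset [\omega]^\omega$ \emph{dense} if every infinite subset of $\omega$ contains a member of $\D$.

\begin{Theorem}\label{thm:main}
Assume $Q(\s,\ad)$. Then every dense $\D \subset [\omega]^\omega$ contains a completely separable MAD family.
\end{Theorem}
\begin{proof}
Enumerate $[\omega]^\omega$ as $\langle b_\nu : \nu < \cc \rangle$. We build an increasing continuous sequence of good systems $\langle a_\sigma : \sigma \in S_\nu \rangle$, for $\nu \leq \cc$, with $S_0$ empty and $|S_\nu| \leq |\nu|$. Write $\A_\nu = \{a_\sigma : \sigma \in S_\nu\}$.

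If $b_\nu \in \I(\A_\nu)$, put $S_{\nu+1} = S_\nu$. Otherwise apply Lemma~\ref{lem:main} to $b_\nu$ to get $a$ and $\sigma$. Let $a_\sigma$ be a subset of $a$ which belongs to $\D$ and has asymptotic density zero, and put $S_{\nu+1} = S_\nu \cup \{\sigma\}$.

We check that goodness is preserved. The set $x_\eta$ depends only on those $a_\rho$ for which $\rho \subset \eta$. A node which is added is never an initial segment of a node added earlier. So the sets $c(\rho,\zeta)$, for $\zeta < \dom(\rho)$, do not change at or after the stage at which $\rho$ is added. Hence $a_\rho$ follows $\rho$ at all later stages, including limit stages. Almost disjointness holds by (2) of Lemma~\ref{lem:main}.

Let $\A = \A_\cc$. If $b \in \I^+(\A)$ and $b = b_\nu$, then $b_\nu \in \I^+(\A_\nu)$, so a subset of $b$ was added at stage $\nu$. Thus $\A$ is completely separable, and in particular maximal. Its members have density zero, so $\A$ is infinite.
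\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Theorem~\ref{thm:main} it suffices to verify $Q(\s,\ad)$. In case (2), apply Lemma~\ref{lem:small} with $\theta = \omega$. This includes the cases $\s = \aleph_1$ and $\s = \aleph_2$, so from now on assume $\s > \aleph_2$.

Consider case (3). If $\ad > \aleph_1$, apply Lemma~\ref{lem:small} with $\theta = \aleph_1$. If $\s$ is singular, apply Lemma~\ref{lem:singular}. In the two remaining subcases $\s = \mu^+$ and $\AP(\mu,\omega_1)$ holds, by Shelah's theorem when $\mu$ is regular and by assumption otherwise. So Lemma~\ref{lem:successor} applies. Finally, case (1) is contained in case (3) by Lemma~\ref{lem:below}.
\end{proof}

\begin{Cor}\label{cor:last}
\begin{enumerate}
\item Suppose $\s \leq \aleph_{\omega_1}$ and there is no completely separable MAD family. Then $\ad = \aleph_1$ and $\s = \mu^+$ for a singular cardinal $\mu$ at which approachability fails.
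\item In a ccc extension of any model of $\mathrm{GCH}$ there is a completely separable MAD family, except possibly when $\ad = \aleph_1$ and $\s$ is the successor of a singular cardinal of countable cofinality.
\item Under any hypothesis of Theorem~\ref{thm:intro}, for every tall ideal $\mathcal{J}$ on $\omega$ there is an a.d.\ family such that each set outside $\mathcal{J}$ contains one of its members.
\end{enumerate}
\end{Cor}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:intro}(3) and Lemma~\ref{lem:below}.

For (2), note that in a ccc extension every countable set of ordinals is covered by a countable set from the ground model. So $\cf([\mu]^\omega) \leq \mu^+$ for all $\mu$, and $\cf([\mu]^\omega) \leq \mu$ unless $\mu$ is singular of countable cofinality. Thus Theorem~\ref{thm:intro}(2) applies unless $\s$ is the successor of such a cardinal. If $\mu$ is singular of countable cofinality, then each uncountable subset of $\mu$ has an uncountable bounded part, so $\hit(\mu,\aleph_1) \leq \mu$. Hence Theorem~\ref{thm:intro}(3) applies whenever $\ad > \aleph_1$.

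For (3), apply Theorem~\ref{thm:main} to $\D = \mathcal{J} \cap [\omega]^\omega$. The resulting family $\A$ satisfies $\I(\A) \subset \mathcal{J}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDS} B.~Balcar, J.~Do\v{c}k\'{a}lkov\'{a}, and P.~Simon, \emph{Almost disjoint families of countable sets}, Finite and infinite sets (Eger, 1981), Colloq. Math. Soc. J\'{a}nos Bolyai, vol.~37, North-Holland, 1984, pp.~59--88.
\bibitem{BS} B.~Balcar and P.~Simon, \emph{Disjoint refinement}, Handbook of Boolean algebras, vol.~2, North-Holland, 1989.
\bibitem{Eis} T.~Eisworth, \emph{Successors of singular cardinals}, Handbook of set theory, Springer, 2010.
\bibitem{ES} P.~Erd\H{o}s and S.~Shelah, \emph{Separability properties of almost-disjoint families of sets}, Israel J. Math. \textbf{12} (1972), 207--214.
\bibitem{HvM} K.~P. Hart and J.~van Mill, \emph{Problems on $\beta\mathbb{N}$}, arXiv:2205.11204.
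\bibitem{Ma} A.~R.~D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.
\bibitem{MRS} H.~Mildenberger, D.~Raghavan, and J.~Stepr\={a}ns, \emph{Splitting families and complete separability}, Canad. Math. Bull. \textbf{57} (2014), 119--124; arXiv:1204.1810.
\bibitem{RS} D.~Raghavan and J.~Stepr\={a}ns, \emph{On weakly tight families}, Canad. J. Math. \textbf{64} (2012), 1378--1394.
\bibitem{Sh351} S.~Shelah, \emph{Reflecting stationary sets and successors of singular cardinals}, Arch. Math. Logic \textbf{31} (1991), 25--53.
\bibitem{Sh935} S.~Shelah, \emph{MAD saturated families and SANE player}, Canad. J. Math. \textbf{63} (2011), 1416--1435.
\end{thebibliography}
\end{document}
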